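# A short proof of well-posedness for higher order KdV equations with Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallego and Kwak proved that the KdV-type equation of order $2j+1$ on the half-line, with $j$ Robin conditions sharing one parameter, is locally well posed in $H^s$ for $-j+\frac14<s<\frac32$. We give a short, self-contained proof, including the bilinear estimate. The proof allows distinct Robin parameters, a case they left open. It also gives uniqueness among distributional solutions in the solution space.

## 1. Introduction

Let $j\ge1$, $m=2j+1$, $D=-i\partial_x$ and $\gamma_1,\dots,\gamma_j\in\mathbb R$. Put
$$L=\partial_t+(-1)^{j+1}\partial_x^m=\partial_t-iD^m,\qquad B_\ell=(\partial_x+\gamma_\ell)\partial_x^{\ell-1}\quad(1\le\ell\le j).$$
On $\Omega_T=(0,T)\times\mathbb R^+$ we study
$$Lu=f,\qquad u|_{t=0}=u_0,\qquad B_\ell u|_{x=0}=\varphi_\ell\quad(1\le \ell\le j).\tag{1}$$
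The *nonlinear problem* is (1) with $f=-\frac12\partial_x(u^2)$. Throughout, $0<T\le1$ and
$$-j+\tfrac14<s<\tfrac32,\qquad r_\ell=\frac{s+j-\ell}{m}\in\left(-\tfrac12,\tfrac12\right),\qquad \mathcal H_T=\prod_{\ell=1}^jH^{r_\ell}(0,T).$$

A *solution* of (1) is a function $u\in C([0,T];H^s(\mathbb R^+))$ such that:

- $Lu=f$ in $\mathcal D'(\Omega_T)$ and $u(0)=u_0$;
- $B_\ell u\in C([0,\infty)_x;H^{r_\ell}(0,T))$, with value $\varphi_\ell$ at $x=0$.

Fix
$$\delta=\min\{s+j-\tfrac14,\tfrac14\},\qquad 0<\varepsilon\le\frac{\delta}{8m},\qquad b=\tfrac12-\varepsilon,\qquad \alpha=\tfrac12+\varepsilon.$$
Then $0<b<\frac12<\alpha<1$ and $\alpha\le1+s/m$. Let $X=X^{s,b,\alpha}$ be the space with norm
$$\|u\|_X=\big\|\big(\langle\xi\rangle^s\langle\tau-\xi^m\rangle^b+\mathbf 1_{|\xi|\le1}\langle\tau\rangle^\alpha\big)\hat u\big\|_{L^2(\mathbb R^2)},$$
where $\hat u(\tau,\xi)=\iint e^{-i(t\tau+x\xi)}u\,dt\,dx$. Restriction spaces carry the quotient norm. The solution space is
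$$X_T=X|_{\Omega_T}\cap C([0,T];H^s(\mathbb R^+)).$$
We show below that $X\subset L^\infty_xL^2_t$, so $u^2$ is an ordinary product.

**Theorem.** *There is $c\in(0,1]$ such that the following hold.*

*(a) Let $\rho\ge1$ and $T\le c\rho^{-1/\varepsilon}$. If $\|u_0\|_{H^s(\mathbb R^+)}+\|\varphi\|_{\mathcal H_T}\le\rho$, the nonlinear problem has a solution $u\in X_T$. The map $(u_0,\varphi)\mapsto u$ is Lipschitz from this ball into $X_T$.*

*(b) For every $T\le 1$, the nonlinear problem has at most one solution in $X_T$.*

*(c) Suppose $\gamma_1=\dots=\gamma_j$. Then $u\in X_T$ is a solution if and only if it is a UTM solution in the sense of [GK, Definition 1.1]. This means $u=S_j[u_0,\varphi,-\frac12\partial_x(u^2)]$, where $S_j$ is the continuous extension of the unified transform (UTM) formula.*

For $\varphi\in\prod_\ell H^{r_\ell}_{\rm loc}(\mathbb R)$, take $\rho=1+\|u_0\|_{H^s}+\|\varphi\|_{\mathcal H_1}$. This gives one lifespan for a neighbourhood of the data. So the Theorem contains [GK, Theorem 1.1], with the same range of $s$, the same solution spaces and the same notion of solution.

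### Previous results

Himonas and Yan treated the Robin problem for $j=1$ [HY1], and the Dirichlet problem for all $j$ and $s>-j+\frac14$ [HY2]. Gallego and Kwak [GK] treated the Robin problem for all $j$ with equal parameters. Theirs is the only proof I know for $j\ge2$.

That proof derives a UTM formula and verifies it. It then estimates the high frequency, low frequency and residue parts of the formula separately. From [HY2] it imports whole-line linear estimates and two bilinear estimates, each of the latter occupying a section of that paper.

### What is new

1. We damp the equation by $e^{-\lambda t}$ with $\lambda$ large. The Robin terms become a small perturbation of a Vandermonde matrix, and there is no pole or low frequency part to estimate. The Duhamel operator is replaced by a Fourier multiplier.
2. One bilinear estimate suffices. We prove it by comparing its kernel pointwise with two elementary kernels.
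3. The $\gamma_\ell$ may be distinct. This settles the well-posedness part of the problem posed in [GK, Remark 3].
4. Uniqueness does not refer to a solution formula.

The UTM formula plays no role in (a) and (b). It appears only in Section 6, where we check that the two notions of solution agree. No lemma of [GK] or [HY2] is used.

### Sources of the ideas

Boundary potentials built by the Laplace transform appear in Bona–Sun–Zhang [BSZ] and, for odd orders, in Faminskii [F]. Exponential weights are classical for hyperbolic boundary problems [K]. The use of spaces like $X$ on the half-line goes back to Colliander–Kenig [CK] and Holmer [H].

Our extension to $x<0$ combines the cutoff of Erdoğan–Tzirakis [ET] with the extraction of $j$ derivatives from [HY2]. Cavalcante [C] also uses a pointwise Fourier bound for an extended potential, to reach $s=-\frac34$ for the KdV Dirichlet problem. Lemma 4 adapts Lyubich's uniqueness argument (see [P, §4.1]). Section 4 uses the Cauchy–Schwarz method of Kenig–Ponce–Vega [KPV], in the symmetric form of Tao [T], with a Jacobian weight as in Grünrock [G].

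## 2. Conventions

Implicit constants may depend on $j,s,\varepsilon$ and the $\gamma_\ell$, but not on $T$. Write
$$R=\langle\tau\rangle^{1/m},\qquad \Lambda=\langle\tau-\xi^m\rangle,\qquad w(\tau,\xi)=\langle\xi\rangle^s+\min\{\langle\xi\rangle,R\}^s.$$
Then
$$w\sim\langle\xi\rangle^s\ \text{ if }|\xi|\le2R,\qquad w\ge R^s\ \text{ if }|\xi|>2R,\qquad w\lesssim\langle\xi\rangle^{\max\{s,0\}}.\tag{2}$$
Define
$$\|u\|_{X^{s,\theta}}=\|\langle\xi\rangle^s\Lambda^\theta\hat u\|_{L^2},\qquad \|u\|_{W^\theta}=\|w\Lambda^\theta\hat u\|_{L^2}.$$
Forcing terms are measured in $\mathcal N_T=W^{-b}|_{\Omega_T}$. Schwartz functions are dense in all these spaces.

Each of our Fourier weights changes by a factor $\lesssim\langle\tau'\rangle^C$ when $\tau$ is shifted by $\tau'$. Hence multiplication by a function in $C_c^\infty(\mathbb R_t)$ is bounded on these spaces. In particular, for fixed $\lambda$, multiplication by $e^{\pm\lambda t}$ is bounded on $X_T$, $\mathcal N_T$ and $\mathcal H_T$, uniformly in $T\le1$.

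Besides Sobolev embedding and basic Fourier and complex analysis, we use one classical fact [S]:

**(F)** For $|r|<\frac12$, multiplication by the indicator of an interval is bounded on $H^r(\mathbb R)$, uniformly in the interval.

## 3. The linear problem

Let $\beta_\ell(k)=(ik+\gamma_\ell)(ik)^{\ell-1}$, so that $B_\ell e^{ikx}=\beta_\ell(k)e^{ikx}$. For $\operatorname{Im}z<0$, the roots of $k^m=z$ are
$$k_p=\omega^pz^{1/m}\quad(1\le p\le m),\qquad \omega=e^{2\pi i/m},\qquad -\pi/m<\arg z^{1/m}<0.$$
For $p\le j$ we have $\operatorname{Im}k_p\ge|k_p|\sin(\pi/m)$. For $p>j$ we have $\operatorname{Im}k_p<0$.

**Lemma 1.** *If $\lambda$ is large and $\operatorname{Im}z\le-\lambda$, the matrix $(\beta_\ell(k_p))_{\ell,p\le j}$ has an inverse, holomorphic in $z$. The solution of*
$$\sum_{p=1}^j\beta_\ell(k_p)c_p=d_\ell\qquad(1\le\ell\le j)\tag{3}$$
*satisfies $|c_p|\lesssim\sum_\ell|z|^{-\ell/m}|d_\ell|$.*

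*Proof.* Divide row $\ell$ by $(iz^{1/m})^\ell$. The matrix becomes $(\omega^{p\ell})+O(|z|^{-1/m})$. The Vandermonde matrix $(\omega^{p\ell})$ is invertible because $\omega,\dots,\omega^j$ are distinct and nonzero. ∎

Fix such a $\lambda$, with $\lambda>1+\max_\ell|\gamma_\ell|^m$.

**Lemma 2 (whole line).** *The space $W^\alpha$ embeds in $X\cap C_b(\mathbb R_t;H^s)$, and $B_\ell$ maps it boundedly into $C_b(\mathbb R_x;H^{r_\ell}(\mathbb R))$. For $U_0\in H^s(\mathbb R)$ and $F\in W^{-b}$ there is $v$ with*
$$(L+\lambda)v=F\ \text{ for }t>0,\qquad v(0)=U_0,\qquad\|v\|_{W^\alpha}\lesssim\|U_0\|_{H^s}+\|F\|_{W^{-b}}.$$

*Proof.* Since $\alpha>\frac12$, we have $W^\alpha\subset X^{s,\alpha}\subset X\cap C_b(\mathbb R;H^s)$. By Cauchy–Schwarz in $\xi$ and density, the claim about $B_\ell$ follows from
$$\int\langle\xi\rangle^{2\ell}w^{-2}\Lambda^{-2\alpha}\,d\xi\lesssim R^{2\ell-2s-2j}=\langle\tau\rangle^{-2r_\ell}.$$
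To prove this, use (2) and $1-2m\alpha<-2j$ in three regions.

- On $|\xi|\le R/2$ we have $\Lambda\gtrsim R^m$. Since $2\ell-2s>-1$, the contribution is $\lesssim R^{2\ell-2s+1-2m\alpha}$.
- On $R/2<|\xi|\le2R$, the substitution $\mu=\xi^m$ gives $\lesssim R^{2\ell-2s-2j}\int\langle\tau-\mu\rangle^{-2\alpha}d\mu$.
- On $|\xi|>2R$ we have $\Lambda\gtrsim|\xi|^m$. Since $\ell\le j$, the contribution is $\lesssim R^{-2s}R^{2\ell+1-2m\alpha}$.

To construct $v$, define $g$ by $\hat g=\hat F/(i(\tau-\xi^m)+\lambda)$. As $\alpha-1=-b$, we have $\|g\|_{W^\alpha}\lesssim\|F\|_{W^{-b}}$. Choose a Schwartz function $\chi$ equal to $e^{-\lambda t}$ for $t\ge0$, and set
$$v=g+\chi(t)e^{itD^m}\phi,\qquad \phi=U_0-g(0).$$
The last term has Fourier transform $\hat\chi(\tau-\xi^m)\hat\phi(\xi)$. Its $W^\alpha$ norm is $\lesssim\|\phi\|_{H^s}$, because $w(\tau,\xi)\lesssim\Lambda^Cw(\xi^m,\xi)\sim\Lambda^C\langle\xi\rangle^s$. ∎

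**Lemma 3 (boundary potential).** *Let $h_\ell\in H^{r_\ell}(\mathbb R)$ be supported in $[0,\infty)$. There is $Ph\in X\cap C_b(\mathbb R_t;H^s)$, of norm $\lesssim\sum_\ell\|h_\ell\|_{H^{r_\ell}}$, such that $(L+\lambda)Ph=0$ and $Ph|_{t=0}=0$ on $x>0$. Moreover $B_\ell Ph\in C_b([0,\infty)_x;H^{r_\ell}(\mathbb R))$, with value $h_\ell$ at $x=0$.*

*Proof.* We bound all three norms, so by density we may assume $h_\ell\in C_c^\infty(0,\infty)$. Put $z=\tau-i\lambda$, and let $c_p(\tau)$ solve (3) with $d_\ell=\hat h_\ell(\tau)$. For real $\tau$ we have $|k_p|\sim R$, and Lemma 1 gives
$$|c_p|\lesssim R^{-s-j}E(\tau),\qquad E=\sum_\ell\langle\tau\rangle^{r_\ell}|\hat h_\ell|.$$
For $x\ge0$ define
$$Ph(t,x)=\frac1{2\pi}\sum_{p=1}^j\int_{\mathbb R}e^{i\tau t}c_p(\tau)e^{ik_px}\,d\tau.\tag{4}$$

The equation and the boundary values hold by construction. The time Fourier transform of $B_\ell Ph(\cdot,x)$ is continuous in $x$ and $O(\langle\tau\rangle^{-r_\ell}E)$. Dominated convergence then gives the claim about $B_\ell Ph$. At $t=0$ the integrand is holomorphic and rapidly decreasing in $\operatorname{Im}\tau\le0$, so $Ph(0,x)=0$ by Cauchy's theorem.

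Take a smooth $\psi$ with $\psi=1$ on $[0,\infty)$ and $\psi=0$ on $(-\infty,-1]$. Extend (4) to all $x$ by replacing $e^{ik_px}$ with
$$(ik_p)^{-j}\partial_x^j\big(\psi(|k_p|x)e^{ik_px}\big).$$
The functions $y\mapsto\psi(y)e^{iyk_p/|k_p|}$ form a bounded subset of the Schwartz class. Hence, for every $n$,
$$|\widehat{Ph}(\tau,\xi)|\lesssim_n R^{-s-m}|\xi|^j\langle\xi/R\rangle^{-n}E(\tau).$$
Since $m\alpha\le m+s$, this bounds $\|\mathbf 1_{|\xi|\le1}\langle\tau\rangle^\alpha\widehat{Ph}\|_{L^2}$ by $C\|E\|_{L^2}$. Since $s+j>0$ and $\langle\xi\rangle\le R\langle\xi/R\rangle$, it also gives, for every $n$,
$$\langle\xi\rangle^{2s}|\widehat{Ph}|^2\lesssim_n R^{-m-1}\langle\xi/R\rangle^{-n}E^2.$$

Put $Q=|\xi|^{-1/2}(R+|\xi|)^{m+1/2}$. The substitution $\xi=Ry$ yields
$$\iint Q\,\langle\xi\rangle^{2s}|\widehat{Ph}|^2\,d\xi\,d\tau\lesssim\|E\|_{L^2}^2.$$
As $Q\gtrsim\Lambda$, this bounds the $X^{s,b}$ norm. Also, by scaling,
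$$\int Q^{-1}d\tau\le|\xi|^{1/2}\int(|\tau|^{1/m}+|\xi|)^{-m-1/2}\,d\tau=C.$$
So Cauchy–Schwarz bounds $\langle\xi\rangle^s\widehat{Ph}$ in $L^2_\xi L^1_\tau$, and hence $Ph$ in $C_b(\mathbb R;H^s)$. ∎

**Lemma 4 (uniqueness).** *A solution of (1) with $u_0=0$, $\varphi=0$ and $f=0$ vanishes.*

*Proof.* The $H^s(\mathbb R^+)$-valued function
$$y_z=\int_0^Te^{iz(T-t)}u(t)\,dt$$
is entire in $z$. It is bounded for $\operatorname{Im}z\ge-\lambda$ and tends to $0$ as $z\to+i\infty$. Integration by parts gives $(z-D^m)y_z=iu(T)$. By (F), integration over $(0,T)$ against $e^{iz(T-t)}$ is continuous on $H^{r_\ell}(0,T)$. Therefore $B_\ell y_z(0+)=0$.

Let $\operatorname{Im}z\le-\lambda$. Let $U\in H^s(\mathbb R)$ extend $iu(T)$, and put $Y=(z-D^m)^{-1}U$. Since $\langle\xi\rangle^m\lesssim|z|\,|z-\xi^m|$ and $s+m>j+\frac12$,
$$|B_\ell Y(0)|\lesssim\|Y\|_{H^{s+m}}\lesssim|z|\,\|U\|_{H^s}.$$
The difference $y_z-Y\in H^s(\mathbb R^+)$ solves the homogeneous ODE and cannot grow exponentially. So it equals $\sum_{p\le j}c_pe^{ik_px}$, where the $c_p$ solve (3) with $d_\ell=-B_\ell Y(0)$. Lemma 1 and $\|e^{ik_px}\|_{H^2(\mathbb R^+)}\lesssim|z|$ now give $\|y_z\|_{H^s}\lesssim|z|^2\|U\|_{H^s}$.

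By Liouville's theorem $y_z$ is a polynomial in $z$. It tends to $0$ along a ray, so it is zero. Hence $u=0$. ∎

**Proposition 5.** *For $(u_0,\varphi,f)\in H^s(\mathbb R^+)\times\mathcal H_T\times\mathcal N_T$, problem (1) has exactly one solution $S[u_0,\varphi,f]$, and*
$$\|S[u_0,\varphi,f]\|_{X_T}\lesssim\|u_0\|_{H^s}+\|\varphi\|_{\mathcal H_T}+\|f\|_{\mathcal N_T}.$$

*Proof.* Choose any extensions $U_0\in H^s$, $\Phi_\ell\in H^{r_\ell}$ and $F\in W^{-b}$ of $u_0$, $e^{-\lambda t}\varphi_\ell$ and $e^{-\lambda t}f$. Take $v$ from Lemma 2 and put
$$h_\ell=\mathbf 1_{t>0}\big(\Phi_\ell-B_\ell v|_{x=0}\big),\qquad u=e^{\lambda t}(v+Ph)\big|_{\Omega_T}.\tag{5}$$
By (F) and Lemmas 2 and 3, $u$ is a solution, and its norm is bounded by the norms of the extensions. By Lemma 4 it is the only solution. Take the infimum over the extensions. ∎

## 4. The bilinear estimate

**Proposition 6.** *We have $X\subset L^\infty_xL^2_t$. For every interval $I$ with $|I|\le1$,*
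$$\|\mathbf 1_I(t)\,\partial_x(uv)\|_{W^{-b}}\lesssim|I|^\varepsilon\|u\|_X\|v\|_X.$$

*Proof.* Since $-2s<2j-\frac12$ and $2b+\frac1{2m}>1$, the substitution $\mu=\xi^m$ gives
$$\int\langle\xi\rangle^{-2s}\Lambda^{-2b}d\xi\lesssim1+\int\langle\mu\rangle^{-\frac1{2m}}\langle\tau-\mu\rangle^{-2b}d\mu\lesssim1.$$
The embedding follows by Cauchy–Schwarz. By density we may now assume that $u$ and $v$ are Schwartz functions.

**Step 1: reduction to a kernel bound.** Put $a=\frac12-2\varepsilon$. Hölder's and Sobolev's inequalities give $\|\mathbf 1_Ig\|_{L^2}\lesssim|I|^b\|g\|_{H^b}$. Interpolating with (F) gives $\|\mathbf 1_Ig\|_{H^a}\lesssim|I|^\varepsilon\|g\|_{H^b}$. Apply this, for each $\xi$, to $e^{-it\xi^m}\mathcal F_xu(t,\xi)$ to get
$$\|\mathbf 1_Iu\|_{X^{s,a}}\lesssim|I|^\varepsilon\|u\|_X.$$

Let $\Pi(u,v)$ be the part of $\partial_x(uv)$ in which the spatial frequencies $\xi_1$ of $u$ and $\xi_2$ of $v$ satisfy $|\xi_2|\le|\xi_1|$. Then
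$$\mathbf 1_I\partial_x(uv)=\Pi(\mathbf 1_Iu,v)+\Pi(\mathbf 1_Iv,u).$$
So it suffices to prove $\|\Pi(u,v)\|_{W^{-b}}\lesssim\|u\|_{X^{s,a}}\|v\|_X$.

Let $\zeta_n=(\tau_n,\xi_n)$ and $\Lambda_n=\Lambda(\zeta_n)$. Call a kernel $K\ge0$ on $\{\zeta_1+\zeta_2+\zeta_3=0\}$ *good* if
$$\int K\prod_{n=1}^3|f_n(\zeta_n)|\lesssim\prod_{n=1}^3\|f_n\|_{L^2}.$$
By duality, and since $a<b$, it suffices to show that
$$K=\frac{|\xi_3|\,w(\zeta_3)\,\mathbf 1_{|\xi_2|\le|\xi_1|}}{\langle\xi_1\rangle^s\langle\xi_2\rangle^s\,\Lambda_1^a\Lambda_2^{a'}\Lambda_3^a}$$
is good. Here $a'=\alpha$ if $|\xi_2|\le1$, and $a'=a$ otherwise.

**Step 2: two good kernels.** Let $\{p,q,n\}=\{1,2,3\}$. By Cauchy–Schwarz, a kernel $A$ is good if $\sup_{\zeta_n}\int A^2d\zeta_p<\infty$. We claim this holds for
$$C_p=(\langle\xi_p\rangle\Lambda_p)^{-\alpha}\quad\text{and}\quad A_n=\frac{J_n^{1/2}}{(\Lambda_p\Lambda_q)^{\alpha}},\qquad J_n=|\xi_p^{2j}-\xi_q^{2j}|+|\xi_n|^{1/2}.$$

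For $C_p$ this is clear, as $2\alpha>1$. For $A_n$, write $\zeta_n=-(\tau,\xi)$ with $\xi\neq0$, and put $\eta=\xi_p$ and $\mu(\eta)=\eta^m+(\xi-\eta)^m$. Integrating in $\tau_p$ gives
$$\int A_n^2\,d\zeta_p\lesssim\int\frac{|\mu'(\eta)|+|\xi|^{1/2}}{\langle\tau-\mu(\eta)\rangle^{2\alpha}}\,d\eta,$$
and
$$|\mu'(\eta)|=m|\xi_p^{2j}-\xi_q^{2j}|\sim|\xi|\,|2\eta-\xi|\,(|\xi|+|2\eta-\xi|)^{2j-2}.\tag{6}$$
The term $|\mu'|$ contributes $O(1)$, since $\mu$ is monotone on each side of $\xi/2$. The term $|\xi|^{1/2}$ contributes $O(1)$ on $|2\eta-\xi|\le|\xi|^{-1/2}$, and elsewhere it is $\lesssim|\mu'|$ by (6). This proves the claim.

**Step 3: the bound $K\lesssim\sum_n(A_n+C_n)$.** If $|\xi_1|\le10$, then $K\lesssim\Lambda_p^{-3a}\lesssim C_p$, where $\Lambda_p$ is the smallest of the three. So assume $N:=|\xi_1|>10$. Put
$$M=\min_n|\xi_n|,\qquad\sigma=j-\tfrac14-\delta=\max\{-s,\,j-\tfrac12\}.$$

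We record three bounds. First, (2) gives
$$K\lesssim|\xi_3|N^{2\sigma}(\Lambda_1\Lambda_2\Lambda_3)^{-a}.\tag{7}$$

Second, if $M\le N/10$, the two larger frequencies have opposite signs and size $\sim N$. Otherwise all three have size $\sim N$. So (6) and the definition of $J_n$ give, for every $n$,
$$J_n\gtrsim MN^{2j-1}\ \text{ if }M\le N/10,\qquad J_n\gtrsim N^{1/2}\ \text{ if }M>N/10.\tag{8}$$

Third, let $\Lambda_n$ be the largest of the three. Two of the frequencies have the same sign, and $(x+y)^m-x^m-y^m\ge mx^{2j}y$ for $x,y\ge0$. Hence
$$\Lambda_n\gtrsim|\xi_1^m+\xi_2^m+\xi_3^m|\gtrsim MN^{2j}.$$
Since $3a-2\alpha=\frac12-8\varepsilon$ and $8m\varepsilon\le\delta$, it follows that
$$(\Lambda_1\Lambda_2\Lambda_3)^{-a}\le\Lambda_n^{-(3a-2\alpha)}(\Lambda_p\Lambda_q)^{-\alpha}\lesssim N^\delta(MN^{2j}J_n)^{-1/2}A_n.\tag{9}$$

*Case 1: $|\xi_3|\le N/10$.* Here $M=|\xi_3|$, and (7)–(9) give
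$$K\lesssim N^{2\sigma+\delta-2j+1/2}A_n=N^{-\delta}A_n.$$

In the remaining cases $N/10<|\xi_3|\le 2N$.

*Case 2: $|\xi_3|>2\langle\tau_3\rangle^{1/m}$.* Then $|\tau_3|\le2^{-m}|\xi_3|^m$, so $\Lambda_3\gtrsim N^m$. The function $|\mu|$ of Step 2 is smallest at $\eta=\xi/2$, so $|\xi_1^m+\xi_2^m|\ge2^{1-m}|\xi_3|^m$. Therefore
$$\Lambda_1+\Lambda_2\ge|\xi_1^m+\xi_2^m|-|\tau_3|\gtrsim N^m.$$
Thus two of the $\Lambda$'s are $\gtrsim N^m$. Let $\Lambda_p$ be the smallest. Since $3a-\alpha=1-7\varepsilon$, (7) gives
$$K\lesssim N^{1+2\sigma-m(1-7\varepsilon)}\Lambda_p^{-\alpha}\le N^{-1/2-\delta}\Lambda_p^{-\alpha}\lesssim C_p.$$

In the remaining cases $w(\zeta_3)\sim N^s$ by (2), so $K\lesssim N\langle\xi_2\rangle^\sigma\Lambda_1^{-a}\Lambda_2^{-a'}\Lambda_3^{-a}$.

*Case 3: $|\xi_2|\le1$.* Write $\{1,3\}=\{p,n\}$ with $\Lambda_p\le\Lambda_n$. Then $J_n\ge|\xi_p^{2j}-\xi_2^{2j}|\gtrsim N^2$, since $|\xi_p|\ge N-1$. As $2a\ge\alpha$,
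$$K\lesssim N(\Lambda_2\Lambda_p)^{-\alpha}\lesssim A_n.$$

*Case 4: $|\xi_2|>1$.* Here $M\sim\langle\xi_2\rangle$, so (8) gives $J_n\gtrsim N^{1/2}$. By (9) and $\sigma\ge\frac12$,
$$K\lesssim M^{\sigma-1/2}N^{3/4+\delta-j}A_n\lesssim N^{\sigma+1/4+\delta-j}A_n=A_n.$$

So $K$ is good. ∎

## 5. Proof of (a) and (b)

Apply Proposition 6 to extensions of $u,v\in X_T$. For every interval $I\subset(0,T)$ we get
$$\|\mathbf 1_I\partial_x(uv)\|_{\mathcal N_T}\lesssim|I|^\varepsilon\|u\|_{X_T}\|v\|_{X_T}.\tag{10}$$
By Proposition 5, $u\in X_T$ solves the nonlinear problem exactly when it is a fixed point of
$$\Gamma u=S[u_0,\varphi,-\tfrac12\partial_x(u^2)].$$

**(a)** Let $\Gamma'$ be the map for data $(u_0',\varphi')$. Proposition 5 and (10) give
$$\|\Gamma u-\Gamma'v\|_{X_T}\le C\big(\|u_0-u_0'\|_{H^s}+\|\varphi-\varphi'\|_{\mathcal H_T}+T^\varepsilon\|u+v\|_{X_T}\|u-v\|_{X_T}\big).$$
In particular $\|\Gamma u\|_{X_T}\le C(\rho+T^\varepsilon\|u\|_{X_T}^2)$. If $8C^2\rho T^\varepsilon\le1$, then $\Gamma$ maps the closed ball of radius $2C\rho$ into itself with Lipschitz constant $\frac12$. So it has a fixed point. The same inequality, applied to two fixed points, gives Lipschitz dependence on the data.

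**(b)** Let $u,v\in X_T$ be solutions with the same data. Let $t_0\ge0$ be the largest time such that $u=v$ on $[0,t_0]$. Suppose $t_0<t_1\le T$. On $\Omega_{t_1}$, the difference $u-v$ solves (1) with zero initial and boundary data and with
$$f=-\tfrac12\mathbf 1_{(t_0,t_1)}\partial_x\big((u+v)(u-v)\big).$$
Proposition 5 and (10) give
$$\|u-v\|_{X_{t_1}}\le C(t_1-t_0)^\varepsilon\|u+v\|_{X_T}\|u-v\|_{X_{t_1}}.$$
For $t_1$ close to $t_0$ this forces $u=v$ on $[0,t_1]$, a contradiction. So $t_0=T$. ∎

## 6. Proof of (c)

Let all $\gamma_\ell=\gamma$. Let $u_0,\varphi,f$ be smooth and rapidly decaying in $x$. Extend them by zero outside $\mathbb R^+$, $(0,T)$ and $\Omega_T$.

**The UTM formula.** Let $V$ be the whole-line Duhamel solution of $LV=f$, $V(0)=u_0$. Put
$$q(k)=\sum_{\ell=1}^ji^{-\ell}k^{m-\ell}\hat\varphi_\ell(k^m),\qquad y(k)=(k-i\gamma)\big(\hat u_0(k)+\hat f(k^m,k)\big),$$
the latter for $\operatorname{Im}k\le0$. For $p\le j$, consider the nodes $\theta_{p,n}=\omega^{j-p+n}$, $1\le n\le j+1$. Let $l_{p,n}$ be the value at $1$ of the $n$th Lagrange basis polynomial for these nodes. On the sector $\Sigma_p=\{(2p-1)\pi/m<\arg k<2p\pi/m\}$ put
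$$G_p(k)=-\frac1{k-i\gamma}\Big(q(k)+\sum_{n=1}^{j+1}l_{p,n}\,(y-q)(\theta_{p,n}k)\Big).$$
The formula that defines $S_j$, displayed in [GK, Proposition 3.4], is
$$S_j[u_0,\varphi,f]=V+\sum_{p=1}^j\Big(\frac1{2\pi}\int_{\partial\Sigma_p}e^{ikx+ik^mt}G_p\,dk-i\,\mathbf 1_{i\gamma\in\Sigma_p}\operatorname*{Res}_{k=i\gamma}e^{ikx+ik^mt}G_p\Big).\tag{11}$$
To compare notation, the coefficients in [GK] are, directly from their definitions,
$$\mathcal P_{p,n}(k)=l_{p,n}\frac{\theta_{p,n}k-i\gamma}{k-i\gamma},\qquad c_{p,\ell}=-i^{-\ell}\Big(1-\sum_nl_{p,n}\theta_{p,n}^{m-\ell}\Big),$$
and the residue term in (11) is their $\mathcal R_{j,\gamma}$.

**It agrees with $S$.** By Lemma 4, $S[u_0,\varphi,f]$ does not depend on $s$ or $\varepsilon$. So we may take $s=0$ and use the zero extensions in (5). Then $e^{\lambda t}v=V$ for $t\ge0$. With $z=\tau-i\lambda$, the Fourier transform of $\mathbf 1_{t>0}v$ is $(\hat u_0(\xi)+\hat f(z,\xi))/(i(z-\xi^m))$. Hence
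$$\hat h_\ell(\tau)=\hat\varphi_\ell(z)-\frac1{2\pi i}\int_{\mathbb R}\beta_\ell(\xi)\frac{\hat u_0(\xi)+\hat f(z,\xi)}{z-\xi^m}\,d\xi=\hat\varphi_\ell(z)-\frac{i^\ell}{mz}\sum_{p=j+1}^mk_p^\ell\,y(k_p).$$
Here we closed the contour in the lower half-plane, where the integrand is $O(|\xi|^{-2})$.

Set $Y_p=mk_p^{m-1}(k_p-i\gamma)c_p$ for $p\le j$, and $Y_p=y(k_p)$ for $p>j$. Note that $k_p\ne i\gamma$, since $\lambda>|\gamma|^m$. System (3) becomes
$$\sum_{p=1}^mk_p^\ell\,Y_p=mz\,i^{-\ell}\hat\varphi_\ell(z)\qquad(1\le\ell\le j).$$

For $0<n<2m$, the sum $\sum_{p=1}^mk_p^n$ equals $mz$ if $n=m$ and vanishes otherwise. So $Y_p=q(k_p)+g(k_p)$ satisfies these equations for every polynomial $g$ of degree at most $j$. Choose $g$ to interpolate $y-q$ at $k_{j+1},\dots,k_m$, so that $Y_p$ has the prescribed value for $p>j$. Since $k_{j+n}=\theta_{p,n}k_p$, uniqueness in Lemma 1 gives
$$mk_p^{m-1}c_p=-G_p(k_p)\qquad(p\le j).$$

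Substitute $k=k_p$ in (4). As $\tau$ increases, $k_p$ traverses the boundary of $\Sigma_p^\lambda=\{k\in\Sigma_p:\operatorname{Im}k^m<-\lambda\}$ in the negative sense. Therefore
$$S[u_0,\varphi,f]=V+\frac1{2\pi}\sum_{p=1}^j\int_{\partial\Sigma_p^\lambda}e^{ikx+ik^mt}G_p(k)\,dk.$$
For $x>0$, the integrand decays exponentially between $\partial\Sigma_p^\lambda$ and $\partial\Sigma_p$. Its only possible singularity there is $k=i\gamma$, and for $\gamma=0$ the factor $k^{-1}$ cancels. Moving the contour to $\partial\Sigma_p$ gives (11).

**Conclusion.** Smooth data are dense, so by Proposition 5, $S$ is the unique continuous extension of $S_j$ to $H^s(\mathbb R^+)\times\mathcal H_T\times\mathcal N_T$.

This is also the extension used in [GK]. Their forcing norms dominate $\|(\langle\xi\rangle^s+R^s)\Lambda^{-b'}\hat f\|_{L^2}$ for some $b'<\frac12$. This in turn dominates $\|f\|_{W^{-b}}$ once $\varepsilon$ is small, and $S$ does not depend on $\varepsilon$.

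The UTM solutions in $X_T$ are therefore exactly the fixed points of $\Gamma$, which proves (c). ∎
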